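\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=6.4in,height=8.5in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the optimal regularity of quasiplurisubharmonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an analytic subvariety of a compact K\"ahler manifold $(V,\omega)$. We prove that a continuous $\omega|_X$-plurisubharmonic function has an $\omega$-plurisubharmonic extension to $V$ with a controlled modulus of continuity. If $X$ is smooth, H\"older and Lipschitz regularity are preserved. If $X$ has multiplicity $m$, the H\"older exponent $\alpha$ becomes any $\beta<\alpha/m$.

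Both statements are optimal. The threshold $\alpha/m$ cannot be raised, and in general it is not attained. For every $k$ there is an $\omega|_X$-plurisubharmonic function of class $C^k$ on a smooth projective hypersurface $X$ which has no $\omega$-plurisubharmonic extension of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $(V,\omega)$ is a connected compact K\"ahler manifold with Riemannian distance $d$, and $X\subsetneq V$ is a nonempty analytic subvariety. We write $dd^c=\frac i\pi\partial\overline\partial$. A function $\psi$ on an open subset of $V$ is $\omega$-plurisubharmonic ($\omega$-psh) if $\psi+\rho$ is plurisubharmonic (psh) for every local potential $\rho$ of $\omega$. A function $\varphi\not\equiv-\infty$ on $X$ is $\omega|_X$-psh if $\varphi+\rho$ is locally the restriction of a psh function. The corresponding classes are $PSH(V,\omega)$ and $PSH(X,\omega|_X)$. By an \emph{extension} of $\varphi$ we always mean a function $\psi\in PSH(V,\omega)$ with $\psi|_X=\varphi$.

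Coman, Guedj and Zeriahi proved that extensions exist when $\omega$ is a Hodge form \cite{CGZ13}, and later when $(V,\omega)$ has an adapted Zariski-open Stein cover \cite[Theorem 1.4]{CGZ22}. Their extension satisfies $\max_V\psi<\max_X\varphi+a$, for any prescribed $a>0$. After partial results in \cite{CT14,NWZ24}, Ning, Pang, Sun, Wang and Zhou \cite{NPSWZ} obtained existence for every K\"ahler form, first for submanifolds and then, in a later version of their preprint, for reduced subspaces. With existence settled, the following question remains.

\begin{problem}
How much of the regularity of $\varphi$ can an extension retain?
\end{problem}

The earlier answers that we know of assume that $X$ is smooth and that $\varphi$ is \emph{strictly} $\omega|_X$-psh. In that case smooth functions have smooth extensions \cite[Proposition 2.1]{CGZ13}, and analytic singularities can be preserved \cite{CT14}. The closest result is due to Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang \cite[Theorem 1.3]{DRWXZ}: under the same two assumptions, if $e^\varphi$ is H\"older continuous then so is $e^\psi$, with some exponent, for a suitable extension $\psi$.

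\smallskip

We drop both assumptions and find the optimal exponent. Continuity on $X$ is measured with the ambient distance $d$. The relevant invariant is the multiplicity
\[m(X):=\max_{x\in X}\ \sum_Y\mult_xY,\]
where $Y$ runs over the irreducible components of the germ of $X$ at $x$. Thus $m(X)=1$ exactly when $X$ is smooth.

\begin{Theorem}\label{T:holder}
Let $0<\alpha\leq1$ and let $\varphi\in PSH(X,\omega|_X)$ be $\alpha$-H\"older continuous.

(i) If $X$ is smooth, then $\varphi$ has an $\alpha$-H\"older extension.

(ii) In general, $\varphi$ has a $\beta$-H\"older extension for every $\beta<\alpha/m(X)$.
\end{Theorem}

The threshold in (ii) is sharp for all values of $\alpha$ and $m(X)$.

\begin{Theorem}\label{T:sharp}
Let $m\geq2$, $0<\alpha\leq1$ and $\beta>\alpha/m$. There exist a projective manifold $V$ with a Hodge form $\omega$, a subvariety $X$ with $m(X)=m$, and an $\alpha$-H\"older function $\varphi\in PSH(X,\omega|_X)$ with no $\beta$-H\"older extension. If $\alpha$ is rational and $(m,\alpha)\neq(2,1)$, the same holds for $\beta=\alpha/m$.
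\end{Theorem}

In view of (i) and of the strictly positive case, one might expect differentiability to be preserved when $X$ is smooth. There is no local obstruction, since $X$ is then locally a holomorphic retract. Nevertheless the expectation is false, even if one allows the loss of any finite number of derivatives.

\begin{Theorem}\label{T:C1}
For every $k\geq1$ there exist $N$, a Hodge form $\omega$ on $V=\P^N\times\P^1$, a smooth hypersurface $X\subset V$ of bidegree $(1,1)$, and $\varphi\in PSH(X,\omega|_X)\cap C^k(X)$ such that no extension of $\varphi$ is of class $C^1$ in a neighborhood of $X$.
\end{Theorem}

Theorem \ref{T:holder} is a special case of a result which applies to all continuous functions.

\begin{Definition}\label{D:mod}
A \emph{modulus} is a continuous function $\kappa:[0,+\infty)\to[0,+\infty)$, vanishing only at $0$, such that $s\mapsto\log\kappa(e^s)$ is increasing, convex and $1$-Lipschitz. A function $g$ \emph{has modulus} $\kappa$ if $|g(x)-g(y)|\leq\kappa(d(x,y))$ for all $x,y$.
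\end{Definition}

Examples are $t^\alpha$ with $0<\alpha\leq1$, and, for small $t$, the negative powers of $|\log t|$. Every continuous function on $X$ has a modulus of the form $\sum_jc_jt^{\alpha_j}$, with $c_j>0$ summable and $0<\alpha_j\leq1$. Our main technical result is the following.

\begin{Theorem}\label{T:mt}
Let $\theta=1$ if $X$ is smooth, and let $0<\theta<1/m(X)$ otherwise. For every modulus $\kappa$ and every $a>0$ there is a constant $C$ with the following property. Each $\varphi\in PSH(X,\omega|_X)$ with modulus $\kappa$ has an extension $\psi$ such that
\[\max_V\psi<\max_X\varphi+a,\qquad|\psi(z)-\psi(z')|\leq C\kappa\big(d(z,z')^\theta\big)\quad(z,z'\in V).\]
\end{Theorem}

For continuous $\varphi$ this is \cite[Theorem 1.4]{CGZ22} with no hypothesis on $(V,\omega)$ and with a modulus of continuity added to the conclusion. The proof uses none of the existence theorems quoted above. Together with Theorem \ref{T:C1}, it solves the Problem for submanifolds in every class of finite smoothness.

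\begin{Corollary}\label{C:scale}
Let $k\geq0$ be an integer and $0\leq\alpha\leq1$. The assertion ``for every $(V,\omega)$ and every submanifold $X$, each $\omega|_X$-psh function of class $C^{k,\alpha}$ has an extension of class $C^{k,\alpha}$'' is true if and only if $k=0$.
\end{Corollary}

The dimension $N$ in Theorem \ref{T:C1} grows with $k$, and we have not decided whether $C^\infty$ functions on submanifolds always have $C^\infty$ extensions. On singular subvarieties they do not (Example \ref{E:smooth}). We also leave open the endpoint $\beta=\alpha/m$ in the cases excluded from Theorem \ref{T:sharp}.

\smallskip

Section \ref{S:mt} contains the proof of Theorem \ref{T:mt}. Theorems \ref{T:sharp} and \ref{T:C1} are proved in Section \ref{S:ex}. In the positive results we use Richberg's gluing method \cite{R68}, and the device of passing from a neighborhood of $X$ to $V$ by means of a small logarithmic pole, as in \cite{CGZ13,CT14,NPSWZ}. The sharp exponent comes from an interpolation formula between the sheets of $X$ (Lemma \ref{L:local}), which we apply at every scale.

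\section{Proof of Theorem \ref{T:mt}}\label{S:mt}

If $\kappa$ is a modulus then $\kappa(t)/t$ is nonincreasing. Hence $\kappa$ is subadditive, $\kappa(Lt)\leq L\kappa(t)$ for $L\geq1$, and $t\leq C\kappa(t)$ on bounded intervals. The function $\kappa(t^\theta)$ is again a modulus. In this section, constants never depend on $\varphi$ or on the scale parameters $\delta,s,j$.

We begin with a quantitative form of Richberg's gluing.

\begin{Lemma}\label{L:glue}
Let $B_i'\Subset B_i$ be finitely many open subsets of $V$. There is a constant $C$ with the following property. Let $\Omega\subset\bigcup_iB'_i$ be open, let $g$ be a function on $\Omega$ with $|g|\leq M$, and let $\eta>0$. If $f_i$ is $\omega$-psh on $\Omega\cap B_i$ and $|f_i-g|\leq\eta$ for each $i$, then there is an $\omega$-psh function $f$ on $\Omega$ with $|f-g|\leq C(1+M)\eta$.
\end{Lemma}

\begin{proof}
Choose $\chi_i\in C_c^\infty(B_i)$ with $0\leq\chi_i\leq1$ and $\chi_i=1$ on $B_i'$, and choose $C'$ with $dd^c\chi_i\geq-C'\omega$. Set
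\[f'(z)=\max\{f_i(z)+3\eta\chi_i(z):\,z\in B_i\},\quad z\in\Omega.\]
Then $g+2\eta\leq f'\leq g+4\eta$. Near $\partial B_i$ the $i$-th entry is at most $g+\eta$, so it plays no role there. Hence $f'$ is $(1+3C'\eta)\omega$-psh, and we take $f=f'/(1+3C'\eta)$.
\end{proof}

For $h$ continuous on $V$, let $P_\omega(h)$ be the largest $\omega$-psh function below $h$. The next lemma is known for H\"older and Lipschitz obstacles (see \cite{LPT} and the references there). We prove it for a general modulus by combining the Legendre transform, as used in \cite{De92}, with the comparison of local regularizations from \cite{BK07}.

\begin{Lemma}\label{L:env}
If $h$ has modulus $\kappa$ and $|h|\leq M$, then $P_\omega(h)$ has modulus $C\kappa$, where $C$ depends only on $V,\omega,\kappa,M$.
\end{Lemma}

\begin{proof}
Let $u=P_\omega(h)$, so $|u|\leq M$. Choose finitely many coordinate balls $B_i'\Subset B_i$ such that the $B_i'$ cover $V$, and such that the coordinates and a potential $\rho_i$ of $\omega$ are defined near $\overline{B_i}$. For $z\in B_i$ and small $t,\delta>0$, put
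\[u_i(z,t)=\sup_{|\xi|\leq t}(u+\rho_i)(z+\xi)-\rho_i(z),\qquad f_i(z)=\inf_{0<t<\delta}\Big[u_i(z,t)+\kappa(\delta)\log\frac\delta t\Big].\]
The function $u_i(z,e^{\re\tau})+\rho_i(z)$ is psh in $(z,\tau)$. By Kiselman's minimum principle \cite{Ki78}, the infimum over $\tau$ of a psh function on $B_i\times\{\re\tau<\log\delta\}$ which is independent of $\operatorname{Im}\tau$ is psh or identically $-\infty$. So $f_i$ is $\omega$-psh, and
\[u\leq f_i\leq h+C\kappa(\delta).\]
Changes of coordinates are Lipschitz, so there is $L\geq1$ with $u_i(z,t/L)\leq u_j(z,t)+Ct$ on $B_i\cap B_j$. It follows that $|f_i-f_j|\leq\kappa(\delta)\log L+C\delta\leq C\kappa(\delta)$ there.

Lemma \ref{L:glue}, with $g(z)=\max\{f_i(z):z\in B_i\}$, gives $f\in PSH(V,\omega)$ with $|f-f_i|\leq C\kappa(\delta)$ on each $B_i$. Then $f-C\kappa(\delta)\leq h$ for a suitable $C$, hence $f-C\kappa(\delta)\leq u$. Therefore $f_i<u+C_1\kappa(\delta)$ for some constant $C_1$. For each $z\in B_i$ we can thus find $t<\delta$ with
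\[u_i(z,t)+\kappa(\delta)\log\frac\delta t\leq u(z)+C_1\kappa(\delta).\]
Since $u_i(z,t)\geq u(z)$, we have $t\geq e^{-C_1}\delta$. As $u_i$ increases with $t$, we conclude that $u(z+\xi)\leq u(z)+C\kappa(\delta)$ whenever $|\xi|\leq e^{-C_1}\delta$. This holds for all small $\delta$, which proves the lemma.
\end{proof}

Write $m=m(X)$ and $d_X=d(\cdot,X)$. By \cite[Lemma 2.1]{DP04} there is a function $F$ on $V$, smooth off $X$, with $dd^cF\geq-C_0\omega$, such that locally $F=\frac12\log\sum_l|g_l|^2+O(1)$ for generators $g_l$ of the ideal sheaf of $X$. In particular $e^F$ is continuous. After subtracting a constant we have
\begin{equation}\label{e:F}
F\leq\min\{0,\log d_X\}.
\end{equation}

Let $\varphi$ be as in Theorem \ref{T:mt}, normalized by $\max_X\varphi=0$. The function
\[\widetilde\varphi(z)=\min\Big\{0,\ \min_{x\in X}\big[\varphi(x)+\kappa(d(z,x))\big]\Big\}\]
equals $\varphi$ on $X$, has modulus $\kappa$ on $V$, and satisfies $-\kappa(\diam V)\leq\widetilde\varphi\leq0$. The main step is to approximate it by $\omega$-psh functions on the sublevel sets of $F$.

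\begin{Lemma}\label{L:local}
For all sufficiently negative $s$ there is an $\omega$-psh function $w_s$ on $\Omega_s:=\{F<s+1\}$ such that $|w_s-\widetilde\varphi|\leq C\kappa(e^{\theta s})$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:glue} and the compactness of $X$, it suffices to construct $w_s$ on $B\cap\Omega_s$, where $B$ is a small ball, independent of $s$, around a given point $x\in X$. We work in coordinates near $x$ and fix a potential $\rho$ of $\omega$.

Let $Y$ be an irreducible component of the germ of $X$ at $x$. A generic linear projection $\pi_Y$ onto $\C^{\dim Y}$ makes a small representative of $Y$ a proper branched covering with $\mult_xY$ sheets (see \cite[\S11]{Ch89}). For $z$ near $x$, list the points of $Y\cap\pi_Y^{-1}(\pi_Y(z))$ with their multiplicities, for all $Y$. We obtain points
\[r_1(z),\ldots,r_\mu(z)\in X,\qquad\mu\leq m.\]
This unordered tuple depends continuously on $z$, and it contains $z$ if $z\in X$. Outside a proper analytic set $\Sigma$, the $r_j$ can locally be chosen holomorphic.

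The coefficients of the polynomial $\lambda\mapsto\prod_j\lambda\cdot(z-r_j(z))$ are continuous in $z$ and holomorphic off $\Sigma$, hence holomorphic. They vanish on $X$, so they are $O(e^F)$ on a small ball $B$. By homogeneity and compactness, the norm of a product of $\mu$ linear forms is bounded below by a constant times the product of their norms. Thus $\prod_j|z-r_j(z)|\leq Ce^{F(z)}$ on $B$. Consequently, for a suitable constant $C_1$,
\begin{equation}\label{e:near}
\min_j|z-r_j(z)|\leq\delta:=C_1e^{s/m},\qquad z\in B\cap\Omega_s.
\end{equation}

Put $u=\widetilde\varphi+\rho$. Since $u|_X$ is psh, the functions $u\circ r_j$ are psh wherever $r_j$ is holomorphic. Moreover
\begin{equation}\label{e:osc}
|u(r_j(z))-u(z)|\leq C_2\,\kappa(|z-r_j(z)|).
\end{equation}
If $m=1$, then $r_1$ is holomorphic and $w_s=u\circ r_1-\rho$ has the required properties.

Suppose that $m>1$, and let $\delta'=e^{\theta s}$. Since $\theta<1/m$, we have $\log(\delta'/\delta)\geq c|s|$ for very negative $s$, with $c>0$. So the functions
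\[\tau_j(z)=\frac{\log^+(|z-r_j(z)|/\delta)}{\log(\delta'/\delta)}\]
are bounded independently of $s$. They are psh wherever $r_j$ is holomorphic. With $\eta=C_2\kappa(\delta')$, define on $B\cap\Omega_s$
\begin{equation}\label{e:U}
U(z)=\max_{j:\ \tau_j(z)\leq1}\Big[u(r_j(z))+3\eta\sum_{i\neq j}\tau_i(z)\Big].
\end{equation}
If $\tau_j(z)\leq1$, then $|z-r_j(z)|\leq\delta'$. By \eqref{e:osc}, the $j$-th entry then differs by at most $\eta$ from
\[u(z)+3\eta\sum_i\tau_i(z)-3\eta\,\tau_j(z).\]
By \eqref{e:near}, some $\tau_j(z)$ vanishes. Hence entries with $\tau_j(z)>2/3$ never realize the maximum in \eqref{e:U}. It follows that $U$ is continuous, and that off $\Sigma$ it is locally a maximum of psh functions. So $U$ is psh. Finally $|U-u|\leq C\eta$, and we take $w_s=U-\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mt}]
Choose $s_0>s_1>\cdots$, tending to $-\infty$, such that
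\[\eta_j:=\kappa(e^{\theta s_j})=4^{-j}\eta_0.\]
The starting point $s_0$ will be taken very negative. By Definition \ref{D:mod}, the gaps $\Delta_j=s_j-s_{j+1}$ are larger than $1$ and nondecreasing in $j$. Let $b_j=\eta_j/\Delta_j\leq\eta_j$, and assume that $C_0\eta_0\leq1$. By Lemma \ref{L:local} there is an integer $A\geq1$, independent of $j$ and $s_0$, with
\[|(1-C_0b_j)w_{s_j}-\widetilde\varphi|\leq A\eta_j\quad\text{on }\Omega_{s_j}.\]
The function
\[v_j=(1-C_0b_j)w_{s_j}+b_j(F-s_j)+(2A+2)\eta_j\]
is $\omega$-psh on $\Omega_{s_j}$. With $L=3A+2$, it satisfies
\begin{equation}\label{e:up}
v_j\leq\widetilde\varphi+L\eta_j+b_j(F-s_j).
\end{equation}
On the other hand,
\begin{equation}\label{e:low}
v_j\geq\widetilde\varphi+(A+1)\eta_j>\widetilde\varphi+L\eta_{j+1}\geq v_{j+1}\quad\text{on }\{F=s_{j+1}\}.
\end{equation}

At a point where $v_j>\widetilde\varphi$, \eqref{e:up} gives $F>s_j-L\Delta_j\geq s_{j+L}$. By \eqref{e:F} we then have $\eta_j=4^L\eta_{j+L}\leq4^L\kappa(d_X^\theta)$. Hence
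\begin{equation}\label{e:up2}
v_j\leq\min\big\{L\eta_0,\ \widetilde\varphi+L4^L\kappa(d_X^\theta)\big\}\quad\text{on }\{F\leq s_j\}.
\end{equation}

Now fix $s_0$ such that $L\eta_0<a/4$. Then fix $b>0$ with $C_0b\leq1$ and $b|s_0|<a/4$. The function $v_{-1}=a/2+bF$ is $\omega$-psh on $V$, and $v_{-1}>a/4>v_0$ on $\{F=s_0\}$. It is less than $-\kappa(\diam V)\leq\widetilde\varphi$ on a fixed neighborhood of $X$. So for a large constant $C$, the obstacle
\[h=\min\big\{a/2,\ \widetilde\varphi+C\kappa(d_X^\theta)\big\}\]
satisfies $h\geq v_{-1}$ on $V$. By \eqref{e:up2}, it also satisfies $h\geq v_j$ on $\{F\leq s_j\}$ for all $j\geq0$.

Let $\psi=P_\omega(h)$. Then $\psi\leq a/2$, and $\psi\leq\varphi$ on $X$. Since $h$ has modulus $C'\kappa(t^\theta)$, Lemma \ref{L:env} shows that $\psi$ has the modulus claimed in the theorem. It remains to prove that $\psi\geq\varphi$ on $X$.

We show by induction on $j\geq0$ that $\psi>v_j$ on $\{F=s_j\}$. For $j=0$ this follows from $\psi\geq v_{-1}$. If it holds for $j$, then the function equal to $\max\{\psi,v_j\}$ on $\{F<s_j\}$ and to $\psi$ elsewhere is $\omega$-psh. It lies below $h$, so it equals $\psi$. Thus $\psi\geq v_j$ on $\{F<s_j\}$, and \eqref{e:low} gives the claim for $j+1$.

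The same argument and \eqref{e:low} show that $\psi\geq\widetilde\varphi$ on $\{F=s_j\}$ for all $j\geq1$. Every connected neighborhood of a point of $X$ meets these level sets for large $j$, because $e^F$ is continuous and vanishes exactly on $X$. By continuity, $\psi\geq\varphi$ on $X$.
\end{proof}

\section{Obstructions to regularity}\label{S:ex}

\subsection{Singular subvarieties}\label{SS:sing}

We prove Theorem \ref{T:sharp} on $V=(\P^1)^n$, with $\omega=dd^c\rho$ on $\C^n$ and $\rho=\frac12\sum_i\log(1+|z_i|^2)$.

The problem can be localized at the origin. Assume that $X\cap\C^n$ is smooth outside $0$. Let $g$ be a locally $\alpha$-H\"older psh function on $X\cap\C^n$ which is smooth outside $0$. Let $\gamma$ be a smooth convex nondecreasing function, constant near $0$, with $\gamma(t)=t$ for $t\geq1$. Let $\chi\in C_c^\infty(\C^n)$ be equal to $1$ on $\{\rho\leq2\}$. For small $\varepsilon>0$,
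\[\varphi=\gamma(\rho)-\rho+\varepsilon\chi g,\]
extended by zero, is $\alpha$-H\"older and $\omega|_X$-psh. If $\psi$ is an extension of $\varphi$, then $U=(\psi+\rho-\gamma(0))/\varepsilon$ is psh near $0$ and equals $g$ on $X$ there. So it suffices to find $g$ for which no such $U$ is $\beta$-H\"older.

In our examples $X$ is a union of manifolds, and $g$ is continuous on $X$ and psh on each of them. Such a function is psh on $X$ by the theorem of Forn\ae ss and Narasimhan \cite[Theorem 5.3.1]{FN80}, which says that an upper semicontinuous function on a complex space is psh if it is subharmonic or identically $-\infty$ along each analytic disc.

\begin{Lemma}\label{L:max}
Let $P(z,w)=\prod_i(w-c_iz^k)$, where $k\geq1$ and the $c_i$ are distinct. If $U$ is psh and $\beta$-H\"older near $0\in\C^2$ and vanishes on $\{P=0\}$, then $U\leq C|P|^\beta$ near $0$.
\end{Lemma}

\begin{proof}
Choose $r,c>0$ so that $U$ is defined near the compact set $\{|z|\leq r,\ |P|\leq c\}$. Where $|z|=r$, the roots $c_iz^k$ are uniformly separated, so $\min_i|w-c_iz^k|\leq C|P|$. Hence $U\leq C|P|^\beta$ there. Now apply the maximum principle on each curve $\{P=c',\ |z|\leq r\}$, $|c'|\leq c$.
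\end{proof}

\begin{Proposition}\label{P:curve}
Let $m\geq2$ and $1\leq j\leq k$ be integers with $j<(m-1)k$. Let $P=w^m-z^{km}$ and $X=\{P=0\}\subset\C^2$. Define $f=z^j$ on the branch $\{w=z^k\}$, and $f=0$ on the other branches. Then $f$ is locally $(j/k)$-H\"older on $X$, but no psh function near $0$ which equals $\re f$ on $X$ is H\"older with exponent $\beta=j/(km)$.
\end{Proposition}

\begin{proof}
Let $\xi=(z,z^k)$ and $\xi'=(z',\nu z'^k)$ lie in a bounded set, where $\nu^m=1$ and $\nu\neq1$. Then
\[|1-\nu||z|^k\leq|z^k-\nu z'^k|+|z^k-z'^k|\leq C|\xi-\xi'|.\]
So $|f(\xi)-f(\xi')|=|z|^j\leq C|\xi-\xi'|^{j/k}$, which gives the first assertion.

Suppose that $U$ is psh and $\beta$-H\"older near $0$, with $U=\re f$ on $X$. Write
\[\lambda\cdot(z,w)=(\lambda z,\lambda^kw),\qquad D_r=\{|z|<r,\ |w|<r^k\},\qquad\widehat U(\xi)=\frac1{2\pi}\int_0^{2\pi}U(e^{it}\cdot\xi)\,dt.\]
The average $\widehat U$ is psh and $\beta$-H\"older, it vanishes on $X$, and $\widehat U\geq U(0)=0$. By Lemma \ref{L:max},
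\[0\leq\widehat U\leq C|P|^\beta\quad\text{near }0.\]
Let $M(r)=\sup_{D_r}U$ and $U_r(\xi)=U(r\cdot\xi)/M(r)$. Note that $M(r)\geq r^j$, that $U_r\leq1$ on $D_1$, and that $U_r(0)=0$. Also
\[0\leq\widehat U_r\leq C\,\frac{r^j}{M(r)}\,|P|^\beta\]
on open sets which exhaust $\C^2$ as $r\to0$.

We use the standard compactness properties of psh functions and Hartogs' lemma \cite[Theorems 3.2.12 and 3.2.13]{Ho94}. Every sequence $r\to0$ has a subsequence along which
\[\frac{r^j}{M(r)}\to\ell\in[0,1],\qquad U_r\to U_0\ \text{ in }L^1_{\rm loc}(D_1),\qquad\widehat U_r\to Q\ \text{ in }L^1_{\rm loc}(\C^2),\]
with $U_0$ and $Q$ psh. We have $0\leq Q\leq C\ell|P|^\beta$ on $\C^2$, and $Q=\widehat U_0$ on $D_1$. Moreover $U_0\geq\limsup U_r=\ell\re f$ on $X\cap D_1$. On each branch, $U_0-\ell\re f$ is therefore a nonnegative subharmonic function with zero circle means. Hence
\begin{equation}\label{e:trace}
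U_0=\ell\re f\quad\text{on }X\cap D_1.
\end{equation}

\smallskip

\emph{Step 1: $\ell=0$.} For $c\neq0$, the set $\{P=c\}$ is a smooth connected affine algebraic curve on which $Q$ is bounded. So $Q$ is constant on it, and $dd^cQ\wedge i\,dP\wedge d\overline P=0$ off $X$. Let $S=dd^cU_0$. The form $i\,dP\wedge d\overline P$ is invariant under the circle action. Thus the positive measure $S\wedge i\,dP\wedge d\overline P$ on $D_1\setminus X$ has zero average, and so it vanishes.

In local coordinates $(P,y)$, the positivity of $S$ now shows that $S$ is a multiple of $i\,dP\wedge d\overline P$. Since $S$ is closed, the coefficient does not depend on $y$. Let $\Omega=\{|z|<1/2,\ |P|<c_0\}\subset D_1$, where $c_0<2^{-km}$. The fibers of $P$ in $\Omega\setminus X$ are connected, since they are totally ramified coverings of the disc $\{|z|<1/2\}$. Hence $S=P^*\sigma$ on $\Omega\setminus X$, for a positive measure $\sigma$ on a punctured disc. This measure has finite mass near $0$, because $P$ is a submersion along $X\setminus\{0\}$. Extend it with no atom at $0$, and let $v$ be a subharmonic potential of it.

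The current $dd^c(v\circ P)$ puts no mass on $X$. Neither does $S$, since $U_0$ is finite on $X$. So the two currents agree near $0$, and $U_0=v\circ P+\re H$ with $H$ holomorphic near $0$. By \eqref{e:trace}, after adding a constant to $H$ we have $H=\ell f$ on $X$. Then $H$ vanishes on $m-1$ branches, so it is divisible by $P/(w-z^k)$. This gives $\ell z^j=H(z,z^k)=O(|z|^{(m-1)k})$, and $\ell=0$.

\smallskip

\emph{Step 2: the contradiction.} By Step 1, $\widehat U_0=0$. The positive current $S$ has zero average, so $U_0$ is pluriharmonic. By \eqref{e:trace}, $U_0=\re H$ with $H$ holomorphic on $D_1$, $H|_X=0$ and $\re H\leq1$. As $P$ divides $H$, the function $\lambda\mapsto H(\lambda\cdot\xi)$ vanishes to order at least $km$ at $0$. The Schwarz lemma applied to $H/(2-H)$ gives $U_0(\lambda\cdot\xi)\leq2|\lambda|^{km}$ for $\xi\in D_1$ and $|\lambda|<1$. This holds for every limit $U_0$, so Hartogs' lemma yields
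\[\limsup_{r\to0}\frac{M(r/4)}{M(r)}\leq2\cdot4^{-km}<4^{-j}.\]
This contradicts $M(r)\geq r^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
The closure in $\P^1\times\P^1$ of the curve in Proposition \ref{P:curve} is a union of $m$ smooth curves through $0$, so it has multiplicity $m$. The proposition therefore treats $\beta=\alpha/m$ for rational $\alpha=j/k<1$, and for $\alpha=1$, $m\geq3$ (take $j=k=1$). If $\alpha$ is irrational and $\beta>\alpha/m$, apply this to a rational $\alpha'\in(\alpha,1)$ with $\alpha'/m\leq\beta$.

There remains the case $m=2$, $\alpha=1$, $1/2<\beta\leq1$. In $(\P^1)^4$, with coordinates $(z_1,z_2,w_1,w_2)$, let $X$ be the union of the smooth surfaces
\[X_0=\{w_1=w_2=0\},\qquad X_1=\{w_1=z_1^2,\ w_2=z_2^2\},\]
which meet only at $0$. Let $g=0$ on $X_0$ and $g=\re(z_1z_2)$ on $X_1$. Since $|z_1z_2|\leq|w|$ on $X_1$, the function $g$ is locally Lipschitz. Suppose that $U$ is psh and $\beta$-H\"older near $0$, and equals $g$ on $X$. The two psh functions $U(s,\pm s,t,t)\mp\re t$ vanish on $\{t(t-s^2)=0\}$. Applying Lemma \ref{L:max} to both and setting $s=0$, we get
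\[U(0,0,t,t)\leq-|\re t|+C|t|^{2\beta}.\]
As $2\beta>1$ and $U(0)=0$, this violates the submean inequality.
\end{proof}

\begin{Example}\label{E:smooth}
Let $X=\{w(w^l-z^l)=0\}\subset\C^2$ and $g=|z|^2-|w|^2$. Then $g$ equals $|z|^2$ on $\{w=0\}$ and vanishes on the other $l$ lines, so it is psh on $X$. The associated function $\varphi$ is the restriction of a $C^\infty$ function on $\P^1\times\P^1$. A $\beta$-H\"older extension would give $|z|^2\leq C|z|^{l\beta}$ by Lemma \ref{L:max}, so $\beta\leq2/l$.
\end{Example}

\subsection{Submanifolds}\label{SS:smooth}

Let $\Delta$ be the unit disc, and write points of $\C^J$ as $Z=(Z_0,\ldots,Z_{J-1})$. Theorem \ref{T:C1} rests on the next proposition, which is proved in Section \ref{SS:model}. It provides a psh function with a logarithmic pole, of class $C^k$ elsewhere, which vanishes on the whole boundary of an analytic bidisc through the pole.

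\begin{Proposition}\label{P:model}
For every $k\geq1$ there exist an integer $J$, a psh function $u$ on $\C^J\times\C^J$, and a continuous map $\Phi:\overline\Delta\to\{Z\in\C^J:|Z|<2\}$, holomorphic on $\Delta$, with the following properties.

(i) The coordinate $f:=\Phi_0$ vanishes at $0$ and nowhere else.

(ii) The function $u(Z,Z')-\log|(Z_0,Z'_0)|$ extends to a function of class $C^k$ on the blow-up of $\C^{2J}$ along $\{Z_0=Z_0'=0\}$.

(iii) $u(\Phi(\lambda),\Phi(\lambda'))=0$ for all $(\lambda,\lambda')\in\partial(\Delta\times\Delta)$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T:C1}]
Let $V=\P^{2J}\times\P^1$, with affine coordinates $(Z,Z')$ on the first factor and homogeneous coordinates $[t:t']$ on the second. The closure $X$ of $\{Z_0t'=Z_0't\}$ is a smooth hypersurface of bidegree $(1,1)$. Its part $X'$ over $\C^{2J}$ is the blow-up in (ii). Let $\omega_0$ and $\omega_1$ be the pull-backs of the Fubini--Study forms of the two factors, with potentials
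\[\rho=\tfrac12\log(1+|Z|^2+|Z'|^2)\quad\text{and}\quad\log|(t,t')|.\]
The function $\phi=u-\log|(Z_0,Z_0')|$ is $\omega_1$-psh and of class $C^k$ on $X'$.

Take a large integer $l$. On $X'\cap\{\rho<5\}$, let $\phi'$ be a regularized maximum of $\phi$ and $l(\rho-3)$. It equals $\phi$ where $\rho\leq2$, and $l(\rho-3)$ where $\rho\geq4$. Hence $\varphi=\phi'-l\rho$, extended by the constant $-3l$, is of class $C^k$ on $X$ and is $\omega|_X$-psh for $\omega=l\omega_0+\omega_1$.

Let $\psi$ be any extension of $\varphi$. The function
\[U(Z,Z',t,t')=\psi(Z,Z',[t:t'])+l\rho(Z,Z')+\log|(t,t')|\]
is psh on $\C^{2J}\times(\C^2\setminus\{0\})$. Since $\rho<2$ on $\Phi(\overline\Delta)\times\Phi(\overline\Delta)$, property (iii) gives
\begin{equation}\label{e:zero}
U(\Phi(\lambda),\Phi(\lambda'),f(\lambda),f(\lambda'))=0\quad\text{on }\partial(\Delta\times\Delta).
\end{equation}
For real $s,s'$, let $I(s,s')$ be the mean value of
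\[U\big(\Phi(\lambda),\Phi(\lambda'),e^sf(\lambda),e^{s'}f(\lambda')\big)\]
over the torus $|\lambda|=|\lambda'|=1$. By \eqref{e:zero} and the definition of $U$, we have $I(s,s)=s$.

Now take $s'=0$ and fix $\lambda'$ with $|\lambda'|=1$. The integrand is then subharmonic in $\lambda\in\Delta$ and upper semicontinuous on $\overline\Delta$. Because $f(0)=0$, its value at $\lambda=0$ does not depend on $s$, and it is zero by \eqref{e:zero}. The submean inequality gives $I(s,0)\geq0=I(0,0)$ for all $s$. In the same way, $I(0,s')\geq0$ for all $s'$.

If $\psi$ were $C^1$ near $X$, then $I$ would be $C^1$ near the origin, and both its partial derivatives would vanish there. This is incompatible with $I(s,s)=s$.
\end{proof}

\subsection{A self-similar plurisubharmonic function}\label{SS:model}

We prove Proposition \ref{P:model} with the help of a polynomial map of shift type (compare \cite{BP98}). This map acts on an invariant disc by $\lambda\mapsto\lambda^p$, with $p$ very large. Yet it expands ambient distances near the disc by a factor of at most $3$. A function which is multiplied by $3^{k+1}$ at each iteration can then be negative on the disc and still vanish to order $k+1$ on its boundary.

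\begin{proof}[Proof of Proposition \ref{P:model}]
\emph{Step 1: the map.} Let $\mu=3^{k+1}\geq9$. Choose an integer $p$ with $(p-1)\log2\geq4\mu+60$, and put $\varepsilon=2^{-p}/40$. Choose $J\geq2$ so large that $\tau:=2^{1-J}/\varepsilon$ satisfies $\tau(2+p\,20^{p-1})\leq1$. Define
\[\Psi:\C^J\to\C^J,\qquad\Psi(Z)=\big(2Z_1,\ldots,2Z_{J-1},\ \tau(2Z_1-Z_0^p)\big).\]
Then $\Psi(0)=0$, and
\begin{equation}\label{e:lip}
\Psi\text{ is $3$-Lipschitz on the convex set }\{|Z_0|\leq20\}.
\end{equation}
Let $\zeta_n$ be the coordinate of index $0$ of the iterate $\Psi^n$. We have
\begin{equation}\label{e:rec}
\Psi^n=(2^{-i}\zeta_{n+i})_{0\leq i<J},\qquad\zeta_{n+1}=\zeta_n^p+\varepsilon\zeta_{n+J}.
\end{equation}

Let $q$ be a smooth convex function on $\C^J$ which vanishes on $\{|Z|\leq2\}$ and satisfies $\max\{0,|Z|-3\}\leq q(Z)\leq|Z|$. Set
\[h(Z)=\log|Z_0|-1+q(\Psi^J(Z)),\qquad W=\{Z:\ |Z_0|>1/2,\ |\Psi^J(Z)|<20\}.\]
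The function $h$ is psh, and it is smooth where $Z_0\neq0$.

On $\overline W$ we have $|\zeta_{J+i}|\leq20\cdot2^i$ for $0\leq i<J$. Descending induction in \eqref{e:rec}, starting from $|\zeta_J|\leq20$, gives $|\zeta_i|^p\leq60\cdot2^i$, and hence $|\zeta_i|\leq20\cdot2^i$, for $0\leq i<J$. So $\overline W$ is compact. Using \eqref{e:lip} and \eqref{e:rec} again, we find on $\overline W$ that
\begin{equation}\label{e:W}
|\zeta_0|\leq2,\qquad2^{-p-1}\leq|\zeta_1|\leq40,\qquad|\Psi^{J+1}|\leq60,\qquad-p-2\leq h\circ\Psi\leq63.
\end{equation}
Each point $Z\in\partial W$ is of at least one of two types.
\begin{itemize}
\item[(a)] $|\Psi^J(Z)|=20$. Then $h(Z)>15$.
\item[(b)] $|Z_0|=1/2$. Then $h(Z)>-2$ and $|\zeta_1(Z)|\leq2^{1-p}$. Hence $\Psi(Z)\notin\overline W$ and $h(\Psi(Z))<-4\mu$.
\end{itemize}

Let $K$ be the compact set of points whose forward orbit stays in $\overline W$. For $Z\in K$, the number $\sigma=\sup_n|\zeta_n(Z)|\leq2$ satisfies $\sigma^p\leq(1+\varepsilon)\sigma$ by \eqref{e:rec}. So $\sigma\leq1+\varepsilon$, and therefore
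\begin{equation}\label{e:K}
|\Psi^n|<2\quad\text{and}\quad h\circ\Psi^n<-1/2\qquad\text{on $K$, for all }n\geq0.
\end{equation}
In view of (a) and (b), $K$ does not meet $\partial W$. Thus $K=\bigcap_nW_n$, where
\[W_0=\C^J,\qquad W_n=\{Z:\ Z,\Psi(Z),\ldots,\Psi^{n-1}(Z)\in W\}.\]

\smallskip

\emph{Step 2: the disc.} On the closed ball $\|g-1\|_\infty\leq\varepsilon$ of the disc algebra, consider the map
\[g\longmapsto\big(g(\lambda^p)-\varepsilon\lambda^{p^J-p}g(\lambda^{p^J})\big)^{1/p}.\]
The expression in parentheses is within $3\varepsilon<1/2$ of $1$, where the principal $p$-th root is $(2/p)$-Lipschitz. So the map sends the ball to itself and is a contraction. Let $g$ be its fixed point and put $f(\lambda)=\lambda g(\lambda)$. Then
\[f(\lambda^p)=f(\lambda)^p+\varepsilon f(\lambda^{p^J}),\qquad(1-\varepsilon)|\lambda|\leq|f(\lambda)|\leq(1+\varepsilon)|\lambda|.\]
Define $\Phi(\lambda)=\big(2^{-i}f(\lambda^{p^i})\big)_{0\leq i<J}$. It satisfies (i), $|\Phi|<2$, and $\Psi(\Phi(\lambda))=\Phi(\lambda^p)$. Consequently
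\begin{equation}\label{e:disc}
h\circ\Psi^n<-1/2\ \text{ on }\Phi(\overline\Delta)\ \text{ for all }n\geq0,\qquad\Phi(\partial\Delta)\subset K.
\end{equation}

\smallskip

\emph{Step 3: a family of psh functions.} For a sequence $y=(y_n)_{n\geq0}$ in $[0,1/4]$, define
\[v_y(Z)=\sup\big\{\mu^{-n}\big(h(\Psi^n(Z))+y_n\big):\ n\geq0,\ Z\in W_n\big\}.\]
We claim that each point $Z^0\in W_n\setminus W_{n+1}$ has a neighborhood, independent of $y$, on which the terms of index greater than $n$ can be omitted. This is clear if $\Psi^n(Z^0)\notin\overline W$. Otherwise $\Psi^n(Z^0)\in\partial W$. In case (a), the term of index $n$ exceeds $15\mu^{-n}$ near $Z^0$, while all later terms are at most $64\mu^{-n-1}$ by \eqref{e:W}. In case (b), the only later term which can occur near $Z^0$ has index $n+1$. It is less than $-3\mu^{-n}$, while the term of index $n$ exceeds $-2\mu^{-n}$. This proves the claim.

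It follows that the maximum of the terms of index at most $N$ is psh on $\C^J$, for every $N$. By \eqref{e:W}, the term of index $n\geq1$ is $O(\mu^{-n})$ on $W_n$. So these maxima converge uniformly to $v_y$, which is therefore psh. From \eqref{e:K} and \eqref{e:disc} we get
\begin{equation}\label{e:sign}
v_y=0\ \text{ on }K,\qquad v_y\leq0\ \text{ on }\Phi(\overline\Delta).
\end{equation}

Let $y'=(y_{n+1})_{n\geq0}$ be the shifted sequence. On $W$ we have
\[v_y=\max\{h+y_0,\ \mu^{-1}v_{y'}\circ\Psi\}.\]
For $n_0$ large, $v_y>-1/4$ on $W_{n_0}$ for all $y$. The set $G=W_{n_0}\cap\{h<-1/2\}\subset W$ is an open neighborhood of $K$, and on it the first entry of the maximum is less than $-1/4$. Hence $v_{y'}\circ\Psi=\mu v_y$ on $G$.

Now let the $y_n$ be independent random variables with the same smooth density, supported in $[0,1/8]$. Take expectations:
\[v=\mathbb E\,v_y,\qquad v^+=\mathbb E\,v_{y+1/8},\qquad e=v^+-v.\]
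The functions $v$ and $v^+$ are psh and satisfy \eqref{e:sign}. By the claim, outside $K\cup\{Z_0=0\}$ they are locally regularized maxima of finitely many smooth functions, hence smooth. Since $y$ and $y'$ have the same law,
\begin{equation}\label{e:self}
v\circ\Psi=\mu v,\qquad v^+\circ\Psi=\mu v^+\qquad\text{on }G.
\end{equation}
We have $e\geq\mu^{-n}/8$ on $W_n\setminus W_{n+1}$, so $e>0$ off $K$. On $\{|Z_0|<1/2\}$ we have $v=h+\mathbb E\,y_0$ and $e=1/8$; we use this value of $e$ on $\{Z_0=0\}$ too.

\smallskip

\emph{Step 4: self-similarity implies regularity.} Let $l\in\{1,2\}$, and let $\Psi$ act on each factor of $(\C^J)^l$. Let $w$ be a function on $\{Z_0\neq0\}^l$ which is $C^k$ off $K^l$, vanishes on $K^l$, and satisfies $w\circ\Psi=\mu w$ on $G^l$. We show that $w$ is $C^k$ across $K^l$.

Take $Z\in G^l\setminus K^l$, and let $n\geq1$ be the first index with $\Psi^n(Z)\notin G^l$. Then $\Psi^n(Z)$ lies in the compact set $\Psi(\overline G)^l\setminus G^l$. This set is disjoint from $K^l$, and by \eqref{e:W} it is contained in $\{Z_0\neq0\}^l$. So the derivatives of $w$ up to order $k$ are bounded on it. Near $Z$ we have $w=\mu^{-n}w\circ\Psi^n$.

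By \eqref{e:lip} and \eqref{e:W}, $\Psi^n$ maps the ball of center $Z$ and radius $3^{-n}$ into a ball of radius $1$. Cauchy's estimates give $\|D^i\Psi^n(Z)\|\leq C3^{in}$ for $1\leq i\leq k$. By the chain rule,
\[\|D^iw(Z)\|\leq C\mu^{-n}3^{in}=C3^{-n(k+1-i)},\qquad0\leq i\leq k.\]
Since $\Psi(K)\subset K$, \eqref{e:lip} also gives $0<c\leq\dist(\Psi^n(Z),K^l)\leq3^n\dist(Z,K^l)$, with $c$ independent of $Z$. Thus
\[\|D^iw(Z)\|\leq C\dist(Z,K^l)^{k+1-i},\qquad0\leq i\leq k.\]
Hence $w$ is $C^k$, and its derivatives vanish on $K^l$. In particular, by \eqref{e:self}, $v$ and $e$ are $C^k$ on $\{Z_0\neq0\}$.

\smallskip

\emph{Step 5: the function $u$.} Let $\vartheta$ be a smooth probability density supported in $[0,1]$. Define
\begin{gather*}
M(a,a',b,b')=\iint\max\{a+sb,\ a'+s'b'\}\,\vartheta(s)\vartheta(s')\,ds\,ds',\\
u(Z,Z')=M\big(v(Z),v(Z'),e(Z),e(Z')\big).
\end{gather*}
For $s\in[0,1]$, the function $v+se=(1-s)v+sv^+$ is psh and satisfies \eqref{e:sign}. So $u$ is psh, and it vanishes on $\Phi(\overline\Delta)\times K$ and on $K\times\Phi(\overline\Delta)$. Together with \eqref{e:disc}, this proves (iii).

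The function $M$ is positively homogeneous of degree $1$. It is smooth where $b>0$: writing $x=a'+s'b'$, the integral in $s$ equals $x+b\,\chi((a-x)/b)$, with $\chi(t)=\int(t+s)^+\vartheta(s)\,ds$ smooth. By symmetry it is also smooth where $b'>0$. Hence $u$ is $C^k$ on $\{Z_0Z_0'\neq0\}\setminus K^2$. By \eqref{e:self} it satisfies the hypotheses of Step 4 with $l=2$, so it is $C^k$ on $\{Z_0Z_0'\neq0\}$. Near a point where $Z_0=0$ and $Z_0'\neq0$, we have $u=\int(v(Z')+s'e(Z'))\vartheta(s')\,ds'$, which is $C^k$. The symmetric case is the same.

Finally, on $\{|Z_0|<1/2\}$ we have $v=\log|Z_0|+v_1$ with $v_1$ smooth, and $e=1/8$. Adding a constant to both $a$ and $a'$ adds the same constant to $M$. Near the exceptional divisor, where $[t:t']=[Z_0:Z_0']$, we therefore get
\[u-\log|(Z_0,Z_0')|=M\Big(\log\frac{|t|}{|(t,t')|}+v_1(Z),\ \log\frac{|t'|}{|(t,t')|}+v_1(Z'),\ \frac18,\ \frac18\Big).\]
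The right side is smooth in $(Z,Z',[t:t'])$. This includes the points $t=0$ and $t'=0$, near which it does not depend on the unbounded argument. This proves (ii).
\end{proof}

\end{document}
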